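# The optimal Kashiwara–Malgrange theorem for meromorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi attached a $b$-function of each order $m\ge 0$ to a meromorphic germ in $n$ variables. He proved that its roots give all the Milnor monodromy eigenvalues when $m\ge 2n$. We show that $m\ge n-1$ suffices, and that $m\ge\lfloor n/2\rfloor$ suffices up to complex conjugation. Both bounds are optimal for every $n\ge2$. They follow from one inequality between the orders at which an eigenvalue and its conjugate first appear. We compute the $b$-functions of a family of examples and show that every pair of positive orders allowed by the inequality occurs.

## 1. Introduction

Let $X$ be a complex manifold of dimension $n$ and $x_0\in X$. Put $A=\mathcal O_{X,x_0}$ and $D=\mathcal D_{X,x_0}$. Let $F,G\in A$ be nonzero and coprime, with $F(x_0)=0$, and let $f=F/G$. For an integer $m\ge0$, Takeuchi [T] defines $b_m(s)=b^{\rm mero}_{f,m}(s)$ as the monic polynomial of least degree such that

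$$
b_m(s)\,G^{-m}f^s\in\sum_{k\ge1}D[s]\,G^{-m}f^{s+k}. \tag{1.1}
$$

Put
$$R_m=\{e^{2\pi i\alpha}: b_m(\alpha)=0\}.$$
Let $M_x$ be the Milnor fibre of $f$ at $x\in F^{-1}(0)$, in the sense of [GLM]. Let $E$ be the set of monodromy eigenvalues on $H^*(M_x,\mathbb C)$ for $x$ near $x_0$. It is stable under complex conjugation.

### Previous results

The main theorem of [T] extends the theorem of Kashiwara [K1] and Malgrange [M].

**Theorem** (Takeuchi [T, Theorem 1.4]). *One has $R_m\subset E$ for all $m\ge0$, and $R_m=E$ for $m\ge2n$.*

To my knowledge, $2n$ is the best bound in the literature. Àlvarez Montaner, González Villa, León-Cardenal and Núñez-Betancourt [AGLN] study other meromorphic $b$-functions, with applications to zeta functions and multiplier ideals. The recent algorithmic work of González-Villa, León-Cardenal, Levandovskyy and Martín-Morales [GLLM] uses Takeuchi's equality to certify a computation, and notes that it cannot be applied there for $m\le3$.

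### New results

For $\lambda\in E$, put
$$m(\lambda)=\min\{m\ge0:\lambda\in R_m\}.$$
Let $X_\lambda$ be the germ at $x_0$ of the closure of the set of points $x$ for which $\lambda$ is an eigenvalue on $H^*(M_x,\mathbb C)$. It is a nonempty analytic germ.

**Theorem A.** *Let $\lambda\in E$. Either $m(\lambda)=m(\bar\lambda)=0$, or both numbers are positive and*
$$m(\lambda)+m(\bar\lambda)\le\operatorname{codim}_X X_\lambda\le n .$$
*In particular:*

1. *$R_m=E$ for all $m\ge n-1$;*
2. *$R_m\cup\overline{R_m}=E$ for all $m\ge\lfloor n/2\rfloor$.*

Optimality comes from an exact computation. Let $r\geq 1$, let $d_1,\dots,d_r\ge2$ be integers, and let $d$ be a positive common multiple of them. For $j\in\mathbb Z_{\ge1}^r$ put $\beta(j)=\sum_i j_i/d_i$. Define the finite sets
$$J=\{j:1\le j_i\le d_i-1\text{ for all } i\},\qquad \Sigma=\beta(J).$$

**Theorem B.** *Assume $\Sigma\cap\mathbb Z=\emptyset$. For*
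$$f=\frac{x^{d+1}+y_1^{d_1}+\dots+y_r^{d_r}}{x^d}$$
*at the origin of $\mathbb C^{r+1}$, and for every $m\ge0$,*
$$b_m(s)=(s+1)\prod_{\beta\in\Sigma,\ \beta<m}\bigl(s+1-dm+(d+1)\beta\bigr).$$

For example, $f=(x^3+y^2)/x^2$ has $b_0=s+1$ and $b_1=(s+1)(s+\frac12)$.

**Corollary C.** *For all integers $p,q\ge1$ with $p+q\le n$, there are a rational function on $\mathbb C^n$ and an eigenvalue $\lambda\in E$ with $m(\lambda)=p$ and $m(\bar\lambda)=q$. Hence neither bound in Theorem A can be lowered, for any $n\ge2$.*

For a given $f$, the singularities of the general member of the pencil can give a smaller bound. Recall that the reduced Bernstein–Sato polynomial of a nonzero holomorphic germ $g$ vanishing at the base point is $b_g(s)/(s+1)$.

**Theorem D.** *Let $m\ge0$, let $U$ be a neighbourhood of $x_0$, and let $\Omega$ be a dense subset of a disc centred at $0\in\mathbb C$. Suppose that, for each $c\in\Omega$, the reduced Bernstein–Sato polynomial of $F-cG$ at each of its zeros in $U$ has no integer root $<-m$. Then $R_m=E$.*

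The proof of Theorem A has two steps. Section 2 shows that, for eigenvalues other than $1$, the order $m$ can be read as a pole order along the closure of the graph of $f$. Section 3 applies Hodge symmetry to the modules generated by these poles and to their complex conjugates.

## 2. Reduction to pole order along the graph

Put $Y=X\times\mathbb C_t$, $o=(x_0,0)$ and $s=-\partial_tt$. We work with germs at $o$ and shrink neighbourhoods freely. Set
$$h=tG-F,\qquad Z=h^{-1}(0).$$
The germs $h$ and $G=\partial_th$ are coprime, so $h$ is reduced.

### 2.1. Nearby cycles

For a regular holonomic $\mathcal D_Y$-module $\mathcal Q$, let $\Psi_\lambda(\mathcal Q)$ be the generalized $\lambda$-eigenpart of the perverse sheaf $\psi_t\operatorname{DR}(\mathcal Q)[-1]$, regarded as a germ at $x_0$.

Let $V^0\mathcal D_Y$ be the ring generated by $\mathcal O_Y$, the $\partial_{x_i}$ and $t\partial_t$, and put $V^1\mathcal D_Y=tV^0\mathcal D_Y$. For $u\in\mathcal Q_o$, let $b_u$ be the monic polynomial of least degree with $b_u(s)u\in V^1\mathcal D_Y\cdot u$.

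We use two standard facts; see [K1], [M] and the summary in [T, §3].

**(N1)** The functor $\Psi_\lambda$ is exact. The support of $\Psi_\lambda(\mathcal Q)$ lies in the intersection of $\{t=0\}$ with the closure of $\operatorname{Supp}\mathcal Q\setminus\{t=0\}$. In particular,
$$\operatorname{codim}_X\operatorname{Supp}\Psi_\lambda(\mathcal Q)\ge\operatorname{codim}_Y\operatorname{Supp}\mathcal Q .$$

**(N2)** For $\lambda\ne1$, one has $\Psi_\lambda(\mathcal D_Yu)\ne0$ if and only if $\lambda=e^{2\pi i\alpha}$ for some root $\alpha$ of $b_u$.

We orient the monodromy so that (N2) holds. The opposite orientation changes neither $E$ nor $X_\lambda$.

Following Takeuchi, put
$$\mathcal M=\frac{\mathcal O_Y[1/(hG)]}{\mathcal O_Y[1/G]},\qquad \sigma_m=\Bigl[\frac{G^{1-m}}h\Bigr],\qquad \mathcal N_m=\mathcal D_Y\sigma_m .$$
These modules are regular holonomic. The next fact is shown in [T, §§2–3], using [NT, Lemma 2.1].

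**(N3)** One has $b_m=b_{\sigma_m}$. Up to a shift, the stalk cohomology of $\psi_t\operatorname{DR}(\mathcal M)$ at $x$ is $H^*(M_x,\mathbb C)$, compatibly with monodromy. Thus $X_\lambda=\operatorname{Supp}\Psi_\lambda(\mathcal M)$.

**Lemma 2.1.** *For every $m\ge0$, $b_m(-1)=0$. In particular $m(1)=0$.*

*Proof.* Setting $s=-1$ in (1.1) gives $b_m(-1)G^{1-m}/F\in A[1/G]$. Since $F$ is a nonunit coprime to $G$, this forces $b_m(-1)=0$. ∎

**Lemma 2.2.** *If $u\in\mathcal Q_o$ is killed by a power of $\partial_t$, then $\Psi_\lambda(\mathcal D_Yu)=0$ for all $\lambda\ne1$.*

*Proof.* We have $t^k\partial_t^k=(-1)^k(s+1)\cdots(s+k)$. So all roots of $b_u$ are integers, and (N2) applies. ∎

### 2.2. The pole order modules

Put
$$\mathcal P=\mathcal O_Y[1/h],\qquad \mathcal P_m=\mathcal D_Yh^{-m}\quad(m\ge1).$$
Define $\mathcal P_0\supset\mathcal O_Y$ by requiring that $\mathcal P_0/\mathcal O_Y$ be the intersection homology module of $Z$ of Brylinski and Kashiwara. This is the smallest coherent submodule of $\mathcal P/\mathcal O_Y$ that coincides with it at the generic points of $Z$. Thus $\mathcal P/\mathcal P_0$ is supported in codimension at least $2$, and
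$$\mathcal P_0\subset\mathcal P_1\subset\mathcal P_2\subset\cdots .$$

A theorem of Barlet and Kashiwara ([BK]; see [To, Theorem 1.1]) says that the fundamental class $[dh/h]$ has coefficients in $\mathcal P_0/\mathcal O_Y$. That is,

$$
\partial_th/h\in\mathcal P_0,\qquad \partial_{x_i}h/h\in\mathcal P_0\quad(1\le i\le n). \tag{2.1}
$$

**Proposition 2.3.** *For $\lambda\ne1$ and $m\ge0$, the natural map $\rho:\mathcal P\to\mathcal M$ induces isomorphisms*
$$\Psi_\lambda(\mathcal P_m)\simeq\Psi_\lambda(\mathcal N_m),\qquad \Psi_\lambda(\mathcal P)\simeq\Psi_\lambda(\mathcal M).$$
*In particular, $\lambda\in R_m$ if and only if $\Psi_\lambda(\mathcal P_m)\ne0$.*

*Proof.* Since $h$ and $G$ are coprime, $\ker\rho=\mathcal O_Y$. Lemma 2.2 gives $\Psi_\lambda(\mathcal O_Y)=0$. Differentiation gives

$$
\partial_t^k\sigma_m=(-1)^kk!\,\bigl[G^{k+1-m}h^{-k-1}\bigr]. \tag{2.2}
$$

Let $m\ge1$. Taking $k=m-1$ shows that $\rho(\mathcal P_m)=\mathcal D_Y\partial_t^{m-1}\sigma_m\subset\mathcal N_m$. The quotient $\mathcal N_m/\rho(\mathcal P_m)$ is generated by the class of $\sigma_m$, which is killed by $\partial_t^{m-1}$. Lemma 2.2 and exactness give the first isomorphism.

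Let $m=0$. By (2.1), $\sigma_0=\rho(\partial_th/h)$ lies in $\rho(\mathcal P_0)$. Where $G\ne0$, the hypersurface $Z$ is smooth and $[G/h]$ generates $\mathcal P/\mathcal O_Y$. Minimality of $\mathcal P_0/\mathcal O_Y$ now gives $\mathcal N_0=\rho(\mathcal P_0)$, and the first isomorphism follows.

Finally, $\mathcal P$ is the increasing union of the $\mathcal P_m$. By (2.2), $\mathcal M$ is the increasing union of the $\mathcal N_m$. Both modules are coherent, so both unions are stationary near $o$. This gives the second isomorphism. The last assertion follows from (N2) and (N3). ∎

It follows that $R_0\subset R_1\subset\cdots$. It also follows that $R_0\setminus\{1\}$ is exactly the set of eigenvalues other than $1$ on the nearby cycles of the intersection complex of $Z$.

## 3. Hodge symmetry and the proof of Theorem A

Put $N=\dim Y=n+1$.

### 3.1. Conjugate submodules

Let $\iota:Y\setminus Z\to Y$ be the inclusion. The perverse sheaf $\operatorname{DR}(\mathcal P)=R\iota_*\mathbb C[N]$ is the complexification of $R\iota_*\mathbb R[N]$. Complex conjugation therefore acts on its perverse subobjects. By the Riemann–Hilbert correspondence, we get an involution $\mathcal A\mapsto\overline{\mathcal A}$ on the coherent $\mathcal D_Y$-submodules of $\mathcal P$.

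This involution preserves inclusions, sums, intersections and the support of $\mathcal P/\mathcal A$. It fixes $\mathcal O_Y$. By the minimality property defining $\mathcal P_0$, it follows that

$$
\overline{\mathcal P_0}=\mathcal P_0. \tag{3.1}
$$

Nearby cycles and their monodromy are defined for sheaves of real vector spaces. Hence

$$
\Psi_\lambda(\overline{\mathcal A})=0\iff\Psi_{\bar\lambda}(\mathcal A)=0. \tag{3.2}
$$

### 3.2. Input from Hodge theory

We use the following results of M. Saito, stated for left $\mathcal D$-modules.

**(H1)** [S2] The module $\mathcal P$ underlies a mixed Hodge module with rational structure $R\iota_*\mathbb Q[N]$. Its restriction to $Y\setminus Z$ is pure of weight $N$. We write $\mathsf F_\bullet$ for the Hodge filtration and $\mathsf W_\bullet$ for the weight filtration. The latter is locally finite and defined over $\mathbb Q$.

**(H2)** [S3, Proposition 0.9] One has $\mathsf F_{-1}\mathcal P=0$ and $\mathsf F_k\mathcal P\subset\mathcal O_Yh^{-k-1}$ for $k\ge0$. Hence $\mathsf F_{m-1}\mathcal P\subset\mathcal P_m$ for all $m\ge0$.

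**(H3)** [S1, §5] With its induced Hodge filtration and rational structure, $\operatorname{Gr}^{\mathsf W}_w\mathcal P$ is a direct sum of pure Hodge modules with strict support. Such a summand $\mathcal H$ has irreducible support $S$ and no nonzero submodule or quotient supported on a proper analytic subset of $S$.

On a smooth dense Zariski open subset $S^\circ\subset S$, the summand $\mathcal H$ is the direct image of a variation of Hodge structure $\mathcal V$ of weight $w-\dim S$. In local coordinates with $S^\circ=\{z_1=\dots=z_c=0\}$, where $c=\operatorname{codim}S$,
$$\mathcal H=\bigoplus_{\nu\in\mathbb N^c}\partial^\nu\mathcal V,\qquad \mathsf F_k\mathcal H=\bigoplus_{\nu\in\mathbb N^c}\partial^\nu\,\mathsf F^{\,c-k+|\nu|}\mathcal V .$$

For isolated singularities, Mustață–Olano [MO] and Bitoun [Bi] use the Hodge filtration to bound the length of $\mathcal Dh^{-m}$ from below. We combine that idea with complex conjugation.

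**Proposition 3.1.** *For all $a,b\ge0$, the module $\mathcal P/(\mathcal P_a+\overline{\mathcal P_b})$ is supported in codimension at least $a+b+2$ in $Y$.*

*Proof.* We first check that $\mathsf W_{N+1}\mathcal P\subset\mathcal P_0$.

The module $\mathcal P$ has no $\mathcal O_Y$-torsion. Hence $\mathsf W_{N-1}\mathcal P=0$, and $\mathsf W_N\mathcal P$ has strict support $Y$. The map $\mathsf W_N\mathcal P\to\mathcal P/\mathcal O_Y$ is therefore zero, so $\mathsf W_N\mathcal P=\mathcal O_Y$.

By Hartogs' theorem, $\mathcal P/\mathcal O_Y$ has no nonzero section supported in codimension at least $2$. So each summand of $\operatorname{Gr}^{\mathsf W}_{N+1}\mathcal P\subset\mathcal P/\mathcal O_Y$ has strict support of codimension $1$. Such a summand maps to zero in $\mathcal P/\mathcal P_0$, which is supported in codimension at least $2$. This proves the inclusion.

Now put $\mathcal A=\mathcal P_a+\overline{\mathcal P_b}$. By the inclusion just proved and (H2),
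$$\mathcal A\supset\mathsf W_{N+1}\mathcal P,\qquad \mathcal A\supset\mathsf F_{a-1}\mathcal P,\qquad \overline{\mathcal A}\supset\mathsf F_{b-1}\mathcal P .$$
Give $\mathcal A$ and $\overline{\mathcal A}$ the filtrations induced by $\mathsf W$. Let $w\ge N+2$, and let $\mathcal H$ be a summand of $\operatorname{Gr}^{\mathsf W}_w\mathcal P$ whose strict support $S$ has codimension $c\le a+b+1$. It suffices to show that every such $\mathcal H$ lies in $\operatorname{Gr}^{\mathsf W}_w\mathcal A$.

Put $\mathcal B=\mathcal H\cap\operatorname{Gr}^{\mathsf W}_w\mathcal A$. Since $\mathsf W$ and $\mathcal H$ are defined over $\mathbb Q$, the conjugate of $\mathcal B$ in $\mathcal H$ is $\overline{\mathcal B}=\mathcal H\cap\operatorname{Gr}^{\mathsf W}_w\overline{\mathcal A}$. The sheaf $\mathsf F_k\operatorname{Gr}^{\mathsf W}_w\mathcal P$ is the image of $\mathsf F_k\mathcal P\cap\mathsf W_w\mathcal P$. Therefore
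$$\mathcal B\supset\mathsf F_{a-1}\mathcal H,\qquad \overline{\mathcal B}\supset\mathsf F_{b-1}\mathcal H .$$

By Kashiwara's equivalence, along $S^\circ$ the module $\mathcal B$ is the direct image of a flat subbundle $\mathcal V'\subset\mathcal V$. The module $\overline{\mathcal B}$ corresponds to the conjugate local subsystem. Taking the terms with $\nu=0$ in (H3), we obtain, in the fibre at any $y\in S^\circ$,
$$\mathcal V'_y\supset\mathsf F^{\,c-a+1}\mathcal V_y+\overline{\mathsf F^{\,c-b+1}\mathcal V_y}.$$

A Hodge component $\mathcal V_y^{p,q}$ not contained in the right side must have $p\le c-a$ and $q\le c-b$. Then
$$p+q\le2c-a-b\le c+1 .$$
But $\mathcal V$ has weight $w-N+c\ge c+2$, so there is no such component. Hence $\mathcal V'=\mathcal V$.

Thus $\mathcal H/\mathcal B$ is supported in $S\setminus S^\circ$. It vanishes because $\mathcal H$ has strict support $S$. ∎

### 3.3. Proof of Theorem A

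By Lemma 2.1 we may assume $\lambda\ne1$. Put $p=m(\lambda)$ and $q=m(\bar\lambda)$. Proposition 2.3, (3.1) and (3.2) show that $p=0$ if and only if $q=0$.

Suppose $p,q\ge1$. Then $\lambda\notin R_{p-1}$ and $\bar\lambda\notin R_{q-1}$. By Proposition 2.3 and (3.2),
$$\Psi_\lambda(\mathcal P_{p-1})=0,\qquad \Psi_\lambda(\overline{\mathcal P_{q-1}})=0 .$$
Exactness gives
$$\Psi_\lambda(\mathcal M)\simeq\Psi_\lambda(\mathcal P)\simeq\Psi_\lambda\bigl(\mathcal P/(\mathcal P_{p-1}+\overline{\mathcal P_{q-1}})\bigr).$$
By Proposition 3.1, the last quotient is supported in codimension at least $p+q$. Now (N1) and (N3) give $\operatorname{codim}_XX_\lambda\ge p+q$.

In both cases, $p\le n-1$ and $\min(p,q)\le\lfloor n/2\rfloor$. The sets $R_m\subset E$ increase with $m$, so assertions 1 and 2 follow. ∎

**Remark 3.2.** Taking $b=0$ in Proposition 3.1 gives a statement about sheaves. For $m\ge n-1$ and $\lambda\ne1$, the inclusion $\mathcal N_m\subset\mathcal M$ induces an isomorphism $\Psi_\lambda(\mathcal N_m)\simeq\Psi_\lambda(\mathcal M)$ of perverse sheaves with monodromy.

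## 4. Exact $b$-functions and optimality

### 4.1. Proof of Theorem B

Write $g=\sum_iy_i^{d_i}$, so that $F=x^{d+1}+g$, $G=x^d$ and $f=x+g/x^d$. Write $\partial_i=\partial_{y_i}$. Let $e_i$ be the standard basis of $\mathbb Z^r$, and let $\mathbf 1=(1,\dots,1)$. Fix $m$ and put
$$\alpha_\beta=dm-1-(d+1)\beta\qquad(\beta\in\Sigma).$$
Since $d\beta\in\mathbb Z$, we have $\alpha_\beta\equiv-\beta\pmod{\mathbb Z}$. In particular, no $\alpha_\beta$ is an integer.

We work in $L=A[1/(FG)][s]f^s$. Here $t$ acts as the $D$-linear automorphism $\varphi(s)f^s\mapsto\varphi(s+1)f^{s+1}$. For $k,l\in\mathbb Z$ and $j\in\mathbb Z^r_{\ge1}$, put
$$u_{k,j}=x^ky^{j-\mathbf 1}f^s,\qquad T^l_k=\sum_{\nu\ge l}D[s]\,x^kf^{s+\nu}.$$
Then $b_m$ is the minimal polynomial of $s$ on the class of $u_{-dm,\mathbf 1}$ in
$$C=L/T^1_{-dm}.$$

We have $x\partial_xf=x-d\,g/x^d$ and $\sum_id_i^{-1}y_i\partial_if=g/x^d$. Direct differentiation gives four identities:

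$$
\bigl(s+k+1+(d+1)\beta(j)\bigr)u_{k,j}=\partial_xu_{k+1,j}+\sum_i\frac{d+1}{d_i}\,\partial_iu_{k,j+e_i}, \tag{4.1}
$$

$$
\bigl(k+1+d\beta(j)\bigr)\,tu_{k,j}+(s+1)u_{k+1,j}=\partial_x\,tu_{k+1,j}+\sum_i\frac d{d_i}\,\partial_i\,tu_{k,j+e_i}, \tag{4.2}
$$

$$
(s+1)\,y_i^{d_i-1}x^{k-d}f^s=\frac1{d_i}\,\partial_i\bigl(x^kf^{s+1}\bigr), \tag{4.3}
$$

$$
(s+1)\,x^{k+1}f^s=\Bigl(s+1-\sum_i\frac{y_i\partial_i}{d_i}\Bigr)\bigl(x^kf^{s+1}\bigr). \tag{4.4}
$$

**Step 1: $b_m$ divides $(s+1)\prod_{\beta\in\Sigma}(s-\alpha_\beta)$.**

This step follows the classical computation for quasi-homogeneous singularities [K2, §6.4]. Let $v_j\in C$ be the class of $(s+1)u_{-dm,j}$. By (4.4), $xv_j=0$. By (4.3), $v_j=0$ for $j\notin J$. For $j\in J$, (4.1) then gives

$$
(s-\alpha_{\beta(j)})\,v_j\in\sum_iD\,v_{j+e_i}. \tag{4.5}
$$

By descending induction on $\beta(j)$, the polynomial $\prod_{\beta\in\Sigma,\ \beta\ge\beta(j)}(s-\alpha_\beta)$ kills $v_j$. Take $j=\mathbf 1$.

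**Step 2: if $\beta>m$, then $\alpha_\beta$ is not a root.**

Let $B$ be the ring obtained from $\mathbb C[s]$ by inverting all $s-\nu$ with $\nu\in\mathbb Z$. A prime will denote $B\otimes_{\mathbb C[s]}(-)$. The automorphism $t$ extends to $L'$. Let $\mathfrak m$ be the maximal ideal of $A$.

We claim that $C'$ is $\mathfrak m$-torsion, meaning that each element is killed by a power of $\mathfrak m$. The quotient $(T^l_k)'/(T^{l+1}_{k+1})'$ is generated over $B\otimes D$ by the classes of $x^kf^{s+\nu}$ with $\nu\ge l$. By (4.3), (4.4) and their images under powers of $t$, these classes are killed by $x^2$ and by each $y_i^{d_i-1}$. The $\mathfrak m$-torsion elements form a $B\otimes D$-submodule, so the whole quotient is $\mathfrak m$-torsion. Since $L=\bigcup_{\nu\ge0}T^{1-\nu}_{-dm-\nu}$, the claim follows.

Kashiwara's lemma now gives $C'=\mathbb C[\partial_x,\partial_1,\dots,\partial_r]\otimes_{\mathbb C} C'_0$, where $C'_0$ is the subspace killed by $\mathfrak m$. In particular,

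$$
C'_0\cap\Bigl(\partial_xC'+\sum_i\partial_iC'\Bigr)=0. \tag{4.6}
$$

The subspace $I=\partial_xL'+\sum_i\partial_iL'$ is stable under $t$ and $B$. By (4.2), we have $u_{k+1,j}\in I$ if either $k+1=-d\beta(j)$ or $u_{k,j}\in I$. Hence $u_{k,j}\in I$ for all $k\ge-d\beta(j)$. In particular, $u_{-dm,j}\in I$ whenever $\beta(j)>m$.

We show by descending induction that $v_j=0$ in $C'$ for all $j\in J$ with $\beta(j)>m$. We have $xv_j=0$. Also $y_iv_j=v_{j+e_i}$ vanishes in $C'$, either by induction or because $j+e_i\notin J$. So $v_j$ lies in the intersection (4.6), and it vanishes.

Repeating the induction of Step 1 in $C'$ shows that $\prod_{\beta\in\Sigma,\,\beta<m}(s-\alpha_\beta)$ kills $v_{\mathbf 1}$ there. Thus every nonintegral root of $b_m$ is an $\alpha_\beta$ with $\beta<m$.

**Step 3: if $\beta<m$, then $\alpha_\beta$ is a root.**

Put $\partial_t=-st^{-1}$ on $L$. The subspace
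$$L_0=\bigoplus_{\nu\ge0}\partial_t^\nu\bigl(A[1/x]f^s\bigr)\subset L$$
is stable under $D$, $t$ and $\partial_t$, so it contains $T^1_{-dm}$. The sum is direct, as one sees by comparing degrees in $s$. Define $u\mapsto\hat u$ on $L_0$ by
$$\partial_t^\nu(\varphi f^s)\longmapsto\tau^\nu\varphi\,e^{-\tau f}.$$
This map is $D$-linear. It transforms $t$ into $-\partial_\tau$ and $s$ into $\tau\partial_\tau$.

Fix $j\in J$ with $\beta(j)=\beta<m$. Substitute $y_i=x^{d/d_i}z_i$, so that $f=x+g(z)$. In the $z_i$-plane consider the chain
$$\gamma_i=\sum_{\zeta^{d_i}=1}\zeta^{-j_i}\,[0,\zeta\infty).$$
Its boundary at $0$ vanishes because $d_i\nmid j_i$. For $u\in L_0$ and real $\tau>0$, define
$$\Phi(u)=\int_{\gamma_1\times\dots\times\gamma_r}\operatorname{Res}_{x=0}\bigl(\hat u\;\mathrm dx\wedge \mathrm dy_1\wedge\dots\wedge \mathrm dy_r\bigr),$$
where the residue is taken in the coordinates $(x,z)$.

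Each Laurent coefficient in $x$ is a polynomial in $(z,\tau)$ times $e^{-\tau g(z)}$. It involves only finitely many monomials of the power series occurring in $u$. So the integral converges, and $\Phi$ transforms $t$ and $s$ into $-\partial_\tau$ and $\tau\partial_\tau$. By Stokes' formula, $\Phi$ vanishes on $\partial_xL_0+\sum_i\partial_iL_0$.

For $k\in\mathbb Z$ and $\ell\in\mathbb Z_{\ge1}^r$, the form attached to $u_{k,\ell}$ is
$$x^{k+d\beta(\ell)}e^{-\tau x}\,z^{\ell-\mathbf 1}e^{-\tau g(z)}\,\mathrm dx\wedge \mathrm dz_1\wedge\dots\wedge \mathrm dz_r .$$
Put $\kappa=-k-1-d\beta(\ell)$. If $\kappa\ge0$ and $\ell_i\equiv j_i\pmod{d_i}$ for all $i$, then
$$\Phi(u_{k,\ell})=\frac{(-1)^\kappa}{\kappa!}\,\prod_i\Gamma(\ell_i/d_i)\cdot\tau^{-k-1-(d+1)\beta(\ell)} .$$
In all other cases $\Phi(u_{k,\ell})=0$.

For $(k,\ell)=(-dm,j)$ we have $\kappa=dm-1-d\beta\ge0$. So $\Phi(u_{-dm,j})$ is a nonzero multiple of $\tau^{\alpha_\beta}$.

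The congruences $\ell_i\equiv j_i$ force $\beta(\ell)-\beta\in\mathbb Z_{\ge0}$. Hence $\Phi(Ax^{-dm}f^s)\subset\tau^{\alpha_\beta}\mathbb C[\tau^{-1}]$. Since $D=A+\partial_xD+\sum_i\partial_iD$, and $t$ lowers the exponent of $\tau$ by one,
$$\Phi(T^1_{-dm})\subset\tau^{\alpha_\beta-1}\mathbb C[\tau^{-1}].$$

Multiplying (1.1) by $y^{j-\mathbf 1}$ gives $b_m(s)u_{-dm,j}\in T^1_{-dm}$. Applying $\Phi$ yields $b_m(\alpha_\beta)=0$.

Steps 1–3 and Lemma 2.1 prove Theorem B. ∎

### 4.2. Proof of Corollary C

Put $r=p+q-1$. Choose pairwise coprime $d_1,\dots,d_r\ge2$ with $\sum_i1/d_i<1$, and let $d=\prod_id_i$. By the Chinese remainder theorem, the elements of $\Sigma$ are nonintegral and pairwise distinct modulo $\mathbb Z$. Theorem B therefore gives
$$m(e^{-2\pi i\beta})=\lceil\beta\rceil\qquad(\beta\in\Sigma).$$

The set $\Sigma$ is stable under $\beta\mapsto r-\beta$. Its minimum is less than $1$ and its maximum exceeds $r-1$. Raising the $j_i$ one at a time passes from the minimum to the maximum in steps of size at most $1/2$. So $\Sigma$ contains some $\beta\in(p-1,p)$, and then $r-\beta\in(q-1,q)$. For $\lambda=e^{-2\pi i\beta}$ we get $m(\lambda)=p$ and $m(\bar\lambda)=q$.

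This example has $p+q$ variables. Adding variables on which $f$ does not depend leaves $b_m$ unchanged. Indeed, in a functional equation one can discard the derivatives in the new variables and then set those variables to zero. So we obtain an example on $\mathbb C^n$.

The choice $(p,q)=(n-1,1)$ gives $R_{n-2}\ne E$. The choice $p=q=\lfloor n/2\rfloor$ gives $R_m\cup\overline{R_m}\ne E$ for $m=\lfloor n/2\rfloor-1$. ∎

**Remark 4.1.** The bound $n-1$ remains optimal when both $F$ and $G$ have isolated singularities. In the example with $r=n-1$, replace $G$ by $F+G=x^d(1+x)+g$. With $t=t'/(1-t')$ we have
$$t'(F+G)-F=(1-t')(tG-F).$$
The new equation of the graph thus differs from the old one by a unit and a change of coordinate fixing $t=0$. By Proposition 2.3, the sets $R_m$ do not change.

## 5. Proof of Theorem D

Put $\mathcal Q=\mathcal P/\mathcal P_m$ and $h_c=cG-F$. By Lemma 2.1, Proposition 2.3 and (N1), it suffices to prove that $\operatorname{Supp}\mathcal Q\subset\{t=0\}$ near $o$.

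Let $y=(x,c)\in Z$ with $x\in U$ and $c\in\Omega$. We claim that

$$
\mathcal Q_y/(t-c)\mathcal Q_y=0. \tag{5.1}
$$

The left side is the quotient of $\mathcal O_{X,x}[1/h_c]$ by the image of $(\mathcal P_m)_y$. This image is a $\mathcal D_{X,x}$-submodule.

If $m\ge1$, the image contains $h_c^{-m}$. By hypothesis, $b_{h_c}(-k)\ne0$ for all integers $k>m$. The Bernstein–Sato equation then gives $h_c^{-k}\in\mathcal D_{X,x}h_c^{-k+1}$ for these $k$. So $h_c^{-m}$ generates $\mathcal O_{X,x}[1/h_c]$.

If $m=0$, then by (2.1) the image contains $1$ and all $\partial_{x_i}h_c/h_c$. The reduced polynomial $\tilde b$ of $h_c$ satisfies
$$\tilde b(s)h_c^s\in\mathcal D_{X,x}[s]\,h_c^{s+1}+\sum_i\mathcal D_{X,x}[s]\,(\partial_{x_i}h_c)h_c^s .$$
As in Torrelli [To, §4], set $s=-1$. Since $\tilde b(-1)\ne0$, the image contains $h_c^{-1}$, and the argument for $m=1$ applies. This proves (5.1).

Suppose that an irreducible component $S$ of the germ $\operatorname{Supp}\mathcal Q$ is not contained in $\{t=0\}$. Since $o\in S$, the function $t|_S$ is nonconstant. On a dense open subset of $S$, the following all hold:

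- $S$ is smooth and is locally the whole support of $\mathcal Q$;
- $t|_S$ is a submersion;
- the holonomic module $\mathcal Q$ is the direct image of a nonzero flat bundle $\mathcal V$ on $S$.

Submersions are open, so this subset contains a point $y=(x,c)$ with $x\in U$ and $c\in\Omega$. Choose coordinates at $y$ adapted to $S$, with $t-c$ one of the coordinates along $S$. Then $\mathcal Q_y=\bigoplus_\nu\partial^\nu\mathcal V_y$, where $\mathcal V_y$ is the stalk and the $\partial^\nu$ are monomials in the normal derivatives. Multiplication by $t-c$ preserves each summand and is not surjective on it. This contradicts (5.1). ∎

Saito proved that the roots of the reduced Bernstein–Sato polynomial of a holomorphic germ in $n$ variables lie in $(-n,0)$ [S4, Theorem 0.4]. So the hypothesis of Theorem D always holds for $m=n-1$. This gives a second proof of assertion 1 of Theorem A, independent of Section 3.
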